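\documentclass[12pt,leqno]{amsart}
\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{defn}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathbf F}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\BrT}{\Br(T^c)/\Br(k)}
\newcommand{\BrX}{\Br(X^c)/\mathrm{Im}(\Br(k))}
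\newcommand{\shac}{\sha^2_{\mathrm{cycl}}}
\newenvironment{pf}[1][Proof]
  {\par\medskip\noindent\textbf{#1.}\ }{\qed\par\medskip}

\title[Unramified Brauer groups of norm equations]
{Unramified Brauer groups of norm equations:\\
a general formula and an optimal bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G35, 12G05, 14F22, 20J06}
\keywords{Unramified Brauer groups, multinorm tori, Amitsur cohomology, spreads}

\begin{document}

\begin{abstract}
We determine the unramified Brauer group of the equation $\mathrm N_{L/k}(t)=a$,
with explicit representatives, for every \'etale algebra $L$ over every field $k$.
If the factors of $L$ have degree at most $d$, this group has at most $q^{q-1}$
elements modulo constants, where $q$ is the largest prime power not exceeding $d$.
The bound is independent of the number of factors, and is attained exactly by the
algebras attached to translation planes of order $q$. These results extend a theorem
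of Bayer-Fluckiger and Parimala on products of cyclic extensions of prime degree.
\end{abstract}

\maketitle

\section{Introduction}

The unramified Brauer group of a norm one torus can be read off from the way in which
the tensor powers of the underlying algebra decompose into fields. We establish this
description, and use it to find how large the group can be.

Let $k$ be a field, and let $L=K_1\times\dots\times K_n$ be a product of finite
separable extensions of $k$. Let $G$ be the Galois group of the Galois closure of
$K_1\cdots K_n$ over $k$. For $a\in k^\times$, let $X$ be the variety
$\mathrm N_{L/k}(t)=a$, a torsor under the torus $T=R^{(1)}_{L/k}(\Gm)$. We write
$T^c$ and $X^c$ for smooth compactifications. Finally, let $H^r(L/k,\Z)$ be the
Amitsur cohomology of $L/k$ with integer coefficients; its $r$-cochains are the
integer valued functions on the finite set $\operatorname{Spec}L^{\otimes(r+1)}$. Then
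\[
\BrT\ \simeq\ \shac(G,\hat T)\ \simeq\ H^3(L/k,\Z). \tag{$*$}
\]
Colliot-Th\'el\`ene and Sansuc proved the isomorphism on the left for all tori. The one
on the right is Proposition \ref{amitsur}; when $L/k$ is a Galois field extension, it
reduces to the classical description by $H^3(G,\Z)$.

\medskip\noindent
\textbf{Example.} Suppose that the $K_i$ are distinct cyclic extensions of the same
prime degree $p$. Bayer-Fluckiger and Parimala \cite[Theorem 12.1]{BP} showed that
$\BrT$ and $\BrX$ are isomorphic to $(\Z/p\Z)^{n-2}$ if $G\simeq C_p\times C_p$, and
vanish otherwise. So their order never exceeds $p^{p-1}$, however large $n$ is, and
this value is reached in a single configuration.

\medskip
We extend both the computation and the extremal statement to all \'etale algebras, in
any characteristic.

\medskip\noindent
\textbf{Theorem A.} \emph{The group $\BrX$ is isomorphic to the kernel of the map
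\[
H^3(L/k,\Z)\longrightarrow H^3(k,\Gm)
\]
induced by $\Z\to\Gm$, $1\mapsto a$. Its elements are represented by crossed products
whose factor sets are explicit monomials in the conjugates of $t$.}

\medskip\noindent
\textbf{Theorem B.} \emph{Let $d\ge2$, and suppose that $[K_i:k]\le d$ for all $i$.
Let $q$ be the largest prime power with $q\le d$, and let $m$ be the greatest common
divisor of the degrees $[K_i:k]$.}

\smallskip
(a) \emph{The order of $\BrX$ divides $m^{q-1}$.}

\smallskip
(b) \emph{This order is at most $q^{q-1}$.}

\smallskip
(c) \emph{It equals $q^{q-1}$ if and only if $G$ is elementary abelian of order $q^2$
and, repetitions being discarded, the $K_i$ are $q+1$ pairwise linearly disjoint
extensions of degree $q$. This occurs over $\Q$ for every $d$.}

\medskip
See Theorems \ref{general} and \ref{bound}. The configurations in (c) are the spreads
which define the finite translation planes. For $d=p$ there is only one, the case
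$G\simeq C_p\times C_p$, $n=p+1$ of the example.

We also obtain closed formulas. The theorem of Bayer-Fluckiger and Parimala remains
true for pairwise non-isomorphic separable extensions of prime degree, none of which
is assumed to be Galois (Theorem \ref{prime}). For any number of Galois extensions of
which one is abelian, the group is the direct sum of a group of cyclic algebras and of
a contribution from $K_1\cap\dots\cap K_n$ (Theorem \ref{galois}). In the opposite
direction, one might hope to bound the $p$-primary part of the group using only the
$p$-parts of the degrees. Theorem \ref{unbounded} shows that this is impossible.

\medskip
The closest earlier results are the following. Building on \cite{BLP}, Lee \cite{Lee}
computed $\shac(G,\hat T)$ when all the factors are cyclic, and Bayer-Fluckiger and Lee
\cite{BL} described $\BrX$ when at least one factor is cyclic. Over global fields,
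Pollio \cite{Po} treated two abelian factors, and further vanishing and reduction
theorems are in \cite{DW} and \cite{LOY}. For general $L$, Macedo \cite{Ma} expressed
the obstructions to the Hasse principle and to weak approximation by means of
generalized representation groups of $G$. Harpaz, Wei and Wittenberg
\cite[\S2]{HWW}, following \cite{W}, determined which corestrictions of cyclic algebras
are unramified on $X$, and interpreted the unramified Brauer group of norm tori through
central extensions. To our knowledge, no bound independent of $n$ was known for
arbitrary factors.

\section{Algebraic preliminaries}\label{alg}

We write $k_s$ for a separable closure of $k$ containing the $K_i$, and $\Gamma_k$ for
$\Gal(k_s/k)$. Set $I=\Q/\Z$, and $H^*=\Hom(H,I)$ for any finite group $H$.

Let $G$ be a finite group and $\Omega$ a $G$-set; all $G$-sets will be finite and
non-empty. By a \emph{stabilizer} we mean the stabilizer $G_x$ of a point
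$x\in\Omega$. The group $G$ acts on functions by $(gu)(x)=u(g^{-1}x)$. Dividing by the
constant functions gives an exact sequence of $G$-lattices
\begin{equation}\label{basic}
0\to\Z\to\Z^\Omega\to M_\Omega\to0,
\end{equation}
with connecting map $\delta:H^2(G,M_\Omega)\to H^3(G,\Z)$. For a $G$-lattice $M$, the
group $\shac(G,M)$ consists of the classes of $H^2(G,M)$ that vanish on all cyclic
subgroups. If $M$ is a permutation lattice, then $H^1(G,M)=\shac(G,M)=0$ by Shapiro's
lemma. We abbreviate
\[
B(G,\Omega)=\shac(G,M_\Omega).
\]
A $G$-map $\Omega'\to\Omega$ induces a map $B(G,\Omega)\to B(G,\Omega')$ that commutes
with $\delta$. Restriction to a Sylow $p$-subgroup is injective on the $p$-primary part
$B(G,\Omega)_{(p)}$.

For $r\ge-1$ let $\mathcal C^r=\Z^{\Omega^{r+1}}$, with the differential
\[
(\partial c)(x_0,\dots,x_{r+1})=\sum_i(-1)^ic(x_0,\dots,\widehat{x_i},\dots,x_{r+1}).
\]
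We denote by $\check H^r(G,\Omega)$ the cohomology of the complex
$((\mathcal C^r)^G)_{r\ge0}$; see \cite{Ad}. If $H$ is normal in $G$ and $\Omega=G/H$,
this is the homogeneous standard complex of $G/H$, so that
$\check H^r(G,G/H)=H^r(G/H,\Z)$.

\begin{lemma}\label{homotopy}
If there are $G$-maps $\Omega\to\Omega'$ and $\Omega'\to\Omega$, they induce inverse
isomorphisms between $\check H^r(G,\Omega)$ and $\check H^r(G,\Omega')$.
\end{lemma}

\begin{pf}
Any $G$-map $\varphi:\Omega\to\Omega$ acts as the identity on cohomology, by the usual
homotopy $c\mapsto\sum_i(-1)^ic(x_0,\dots,x_i,\varphi x_i,\dots,\varphi x_{r-1})$.
\end{pf}

Taking $G=1$ and a point for $\Omega'$, we see that the sequence
$0\to\Z\to\mathcal C^0\to\mathcal C^1\to\cdots$ is exact.

\medskip
To the algebra $L$ we attach its Galois group $G$ and the $G$-set $\Omega$ of
$k$-algebra homomorphisms $L\to k_s$. The orbits are the sets $\Omega_i=G/H_i$, where
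$H_i$ is the subgroup fixing $K_i$. We have $\hat T=M_\Omega$ and
$H^r(L/k,\Z)=\check H^r(G,\Omega)$. Each $x\in\Omega$ defines an invertible function
$t_x$ on $\overline X=X\times_kk_s$, and $\prod_xt_x=a$. The map
$u\mapsto\prod_xt_x^{u(x)}$ identifies the sequence
\begin{equation}\label{units}
1\to k_s^\times\to k_s[X]^\times\to\hat T\to0
\end{equation}
with the push-out of \eqref{basic} along $1\mapsto a$. Inflation embeds
$H^2(G,\hat T)$ in $H^2(k,\hat T)$.

The next statement is essentially due to Colliot-Th\'el\`ene and Sansuc.

\begin{prop}\label{CTS}
The group $\Br(X^c)$ is the inverse image of $\shac(G,\hat T)$ under the map
$H^2(k,k_s[X]^\times)\to H^2(k,\hat T)$.
\end{prop}

\begin{pf}
By purity \cite{C}, the group $\Br(X^c)$ is a birational invariant. We may therefore
take $X^c=X\times^TT^c$, with $T^c$ equivariant \cite{CTHS05}. As $\overline X{}^c$ is
rational, $\Br(\overline X{}^c)=0$. Let $D$ be the permutation lattice of divisors of
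$\overline X{}^c$ supported outside $\overline X$. By \cite[Lemme 14]{CTS77},
\[
\Br(X^c)=\Ker\big[H^2(k,k_s(X)^\times)\to H^2(k,\Div\overline X)\oplus H^2(k,D)\big].
\]
Since $\Pic\overline X=0$ and $H^1(k,\Div\overline X)=0$, the kernel of the first
component is $H^2(k,k_s[X]^\times)$. On this kernel, the second component factors
through $H^2(k,\hat T)$.

Now $\Pic\overline X{}^c\simeq\Pic\overline T{}^c$ by \cite[Lemme 2.1]{CTHS03}, and
this lattice is flasque \cite{CTS77}. Hence
$0\to\hat T\to D\to\Pic\overline X{}^c\to0$ is a flasque resolution. For such a
resolution, the kernel of $H^2(k,\hat T)\to H^2(k,D)$ is $\shac(G,\hat T)$; see
\cite[9.5]{CTS87}.
\end{pf}

\section{The group $\shac(G,M_\Omega)$}\label{sha}

Fix a point $o\in\Omega$. We compute group cohomology with homogeneous cochains. To a
cocycle $c\in(\mathcal C^3)^G$ we attach, for $0\le j\le3$, the $j$-cochain $\gamma_j$
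of $G$ with values in $\mathcal C^{2-j}$ given by
\[
\gamma_j(g_0,\dots,g_j)=c(\,\cdot\,,\dots,\,\cdot\,,g_0o,\dots,g_jo).
\]

\begin{prop}\label{amitsur}
We have
\[
B(G,\Omega)=\Ker\big[H^2(G,M_\Omega)\xrightarrow{\ \partial\ }H^2(G,\mathcal C^1)\big].
\]
Sending $c$ to $\gamma_2$ modulo constants defines an isomorphism
$\check H^3(G,\Omega)\simeq B(G,\Omega)$, and $\delta[\gamma_2]=[\gamma_3]$. This
isomorphism is compatible with restriction, inflation and $G$-maps.
\end{prop}

\begin{pf}
Let $\mathcal Z^r$ be the kernel of $\partial$ on $\mathcal C^r$. Then $\partial$
identifies $M_\Omega$ with $\mathcal Z^1$, and the sequences
$0\to\mathcal Z^r\to\mathcal C^r\to\mathcal Z^{r+1}\to0$ are exact. Since
$H^1(G,\mathcal C^r)=0$, the connecting maps give functorial isomorphisms
\[
\check H^3(G,\Omega)\ \simeq\ H^1(G,\mathcal Z^2)\ \simeq\
\Ker\big[H^2(G,M_\Omega)\to H^2(G,\mathcal C^1)\big].
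\]
Let $\partial_G$ be the coboundary of group cochains. The identity $\partial c=0$
gives
\[
\partial\gamma_0=\pm c,\qquad \partial_G\gamma_0=\pm\partial\gamma_1,\qquad
\partial_G\gamma_1=\pm\partial\gamma_2,\qquad \partial_G\gamma_2=\gamma_3 .
\]
So the composite isomorphism is $[c]\mapsto[\gamma_2]$ up to a universal sign, and
$\delta[\gamma_2]=[\gamma_3]$.

The kernel above contains $B(G,\Omega)$, because $\shac(G,\mathcal C^1)=0$. For the
opposite inclusion it suffices, by functoriality, to show that
$\check H^3(C,\Omega)=0$ for every cyclic subgroup $C$ of prime power order. The
subgroups of $C$ form a chain, so there is a largest stabilizer $H$ in $C$. There are
then $C$-maps $\Omega\to C/H\to\Omega$, and Lemma \ref{homotopy} gives
$\check H^3(C,\Omega)\simeq H^3(C/H,\Z)=0$.
\end{pf}

An embedding of $\hat T$ in a permutation lattice attached to a tensor product is
also used in \cite[Lemma 3.1]{BLP}.

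By Lemma \ref{homotopy}, the group $B(G,\Omega)$ depends only on the set of
stabilizers, and vanishes if $G$ has a fixed point. In particular,
$B(G,\Omega)_{(p)}=0$ unless $p$ divides the size of every orbit.

The connecting map identifies $H^1(G,I^\Omega/I)$ with $H^2(G,M_\Omega)$. We represent
the classes of the former group by crossed homomorphisms $g\mapsto z_g$.

\begin{coro}\label{fixed}
The class of a cocycle $z:G\to I^\Omega/I$ lies in $B(G,\Omega)$ if and only if, for
every $g\in G$, the function $z_g$ is constant on the set of fixed points of $g$.
\end{coro}

\begin{pf}
By Shapiro's lemma, the image of $z$ in $H^1(G,I^{\Omega^2})$ vanishes if and only if
all the characters $g\mapsto z_g(y)-z_g(x)$ of the groups $G_x\cap G_y$ vanish.
\end{pf}

Let $\Phi(G,\Omega)$ be the kernel of $\delta$ on $B(G,\Omega)$. Call a function
$f:\bigcup_xG_x\to I$ \emph{admissible} if it is invariant under conjugation by $G$ and
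restricts to a character on each stabilizer. The following is a group-theoretic form
of \cite[Proposition 2.1]{HWW}.

\begin{coro}\label{phi}
The group $\Phi(G,\Omega)$ is the quotient of the group of admissible functions by the
restrictions of the characters of $G$.
\end{coro}

\begin{pf}
The kernel of $\delta$ on $H^1(G,I^\Omega/I)$ is the cokernel of
$G^*\to H^1(G,I^\Omega)$. By Shapiro's lemma, a class $[z]\in H^1(G,I^\Omega)$ amounts
to a family of characters $f_x(g)=z_g(x)$ of the groups $G_x$, compatible with
conjugation. The condition of Corollary \ref{fixed} says that the $f_x$ glue.
\end{pf}

\section{Unramified Brauer groups}\label{un}

Let $L$ be any \'etale $k$-algebra, and let $\delta_a$ be the composite
\[
H^3(L/k,\Z)\simeq B(G,\Omega)\xrightarrow{\ \delta\ }H^3(G,\Z)\to H^3(k,\Z)
\xrightarrow{\ 1\mapsto a\ }H^3(k,\Gm).
\]

\begin{theo}\label{general}
{\rm (a)} We have
\[
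\BrT\simeq H^3(L/k,\Z),\qquad \BrX\simeq\Ker(\delta_a).
\]

{\rm (b)} Let $c$ be a cocycle whose class lies in $\Ker(\delta_a)$, and let $b$ be a
$2$-cochain of $\Gamma_k$ with values in $k_s^\times$ and coboundary $a^{\gamma_3}$; if
$a=1$, take $b=1$. The element of $\BrX$ corresponding to $c$ is represented by the
crossed product with factor set
\[
(g_0,g_1,g_2)\longmapsto
b(g_0,g_1,g_2)^{-1}\prod_{x\in\Omega}t_x^{\,c(x,\,g_0o,\,g_1o,\,g_2o)}.
\]
\end{theo}

\begin{pf}
The sequence \eqref{units} gives an exact sequence
\[
\Br(k)\to H^2(k,k_s[X]^\times)\to H^2(k,\hat T)\to H^3(k,\Gm).
\]
As \eqref{units} is a push-out of \eqref{basic}, the last map restricts to $\delta_a$
on $B(G,\Omega)$. Since $\delta_1=0$, part (a) follows from Propositions \ref{CTS} and
\ref{amitsur}. The product in (b) is the image of $\gamma_2$ in $k_s[X]^\times$, so its
coboundary is $a^{\gamma_3}$. The displayed cochain is therefore a cocycle lifting
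$[\gamma_2]$.
\end{pf}

In particular, $\Phi(G,\Omega)$ is a subgroup of $\BrX$ for every $a$.

\begin{remark}
The map $\delta_a$ need not vanish. Take $k_0=\mathbf C((u))((v))$, $k=k_0((a))$ and
$L=k(\sqrt u,\sqrt v)$. The group $H^3(G,\Z)=H^2(G,I)\simeq\Z/2\Z$ injects into
$H^3(k_0,\Z)$, because $\Gamma_{k_0}$ is abelian and the non-zero class has a non-zero
commutator pairing. Moreover $H^3(k,\Gm)=H^3(k_0,k_{\rm nr}^\times)$, where
$k_{\rm nr}$ is the maximal unramified extension of $k$, and the valuation is a
retraction of $1\mapsto a$. Thus $\BrT\simeq\Z/2\Z$, whereas $\BrX=0$.
\end{remark}

\section{Products of Galois extensions}\label{products}

In this section all the $K_i$ are Galois over $k$. Set $F=K_1\cap\dots\cap K_n$ and
$\Delta=\Gal(F/k)=G/H_1\cdots H_n$. Let $W_i\subset G^*$ be the group of characters
that vanish on $H_i$, and set
\[
\Psi(L)=\frac{\{(\chi_i)\in(G^*)^n\ :\ \chi_i=\chi_j\text{ on }H_i\cap H_j
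\text{ for all }i,j\}}{\{(\chi+w_i)\ :\ \chi\in G^*,\ w_i\in W_i\}} .
\]
By Corollary \ref{phi}, restricting $\chi_i$ to $H_i$ embeds $\Psi(L)$ in
$\Phi(G,\Omega)$. Let $N_i=\prod_{x\in\Omega_i}t_x$ be the norm form of $K_i$. For
$\chi\in G^*\subset H^2(k,\Z)$, we write $(N_i,\chi)$ for the cup product of $N_i$ and
$\chi$, which is the class of a cyclic algebra.

\begin{theo}\label{galois}
Suppose that all the $K_i$ are Galois over $k$, and that $K_1$ is abelian. Then
\begin{align*}
\BrT&\simeq\Psi(L)\oplus H^3(\Delta,\Z),\\
\BrX&\simeq\Psi(L)\oplus\Ker\big[H^3(\Delta,\Z)\xrightarrow{1\mapsto a}H^3(k,\Gm)\big].
\end{align*}
The element $(\chi_i)$ of $\Psi(L)$ corresponds to $\sum_i(N_i,\chi_i)$.
\end{theo}

Here $H^3(\Delta,\Z)\simeq(\Lambda^2\Delta)^*$. If $F/k$ is cyclic, both groups
therefore reduce to $\Psi(L)$.

\begin{pf}
Set $\overline G=G/H_1$. The $G$-maps $\Omega_1\to\Omega\to\Delta$ induce
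\[
(\Lambda^2\Delta)^*\simeq B(G,\Delta)\xrightarrow{\ \iota\ }B(G,\Omega)
\xrightarrow{\ \rho\ }B(G,\Omega_1)\simeq(\Lambda^2\overline G)^*.
\]
The composite is the inflation of alternating forms, which is injective.

We first show that $\rho$ and $\rho\iota$ have the same image. Let $z$ be a cocycle as
in Corollary \ref{fixed}, and lift each $z_g$ to $\tilde z_g\in I^\Omega$. For
$g,h\in G$, set
\[
\theta=(g-1)\tilde z_h-(h-1)\tilde z_g\in I^\Omega .
\]
The image of $z$ in $I^{\Omega_1}/I$ vanishes on $H_1$, so it is a cocycle of
$\overline G$. The alternating form $\omega=\rho[z]$ is the commutator pairing of its
coboundary in $H^2(\overline G,I)$. In other words, $\theta$ takes the constant value
$\omega(g,h)$ on $\Omega_1$.

Suppose that $h\in H_i$. Then $s=g^{-1}h^{-1}gh$ lies in $H_1\cap H_i$, so it fixes
$\Omega_1\cup\Omega_i$ pointwise. As $\theta$ represents $z_{gh}-z_{hg}=hg\,z_s$, it is
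constant on $\Omega_1\cup\Omega_i$. On $\Omega_i$, the element $h$ acts trivially and
$\tilde z_h$ is constant, so $\theta$ vanishes there. Hence $\omega(g,h)=0$. This shows
that $\omega$ factors through $\Delta$, and therefore
$B(G,\Omega)=\Ker(\rho)\oplus\mathrm{Im}(\iota)$.

Clearly $\Psi(L)\subset\Ker(\rho)$. Conversely, since $\delta$ factors through $\rho$,
an element of $\Ker(\rho)$ is represented by an admissible function $f$. After
subtracting a character of $G$, we may assume that $f$ vanishes on $H_1$. Then
$f|_{H_i}$ is a character of the subgroup $H_iH_1/H_1$ of the abelian group
$\overline G$, and extends to $G$. Thus $\Ker(\rho)=\Psi(L)$.

The map $\delta$ vanishes on $\Psi(L)$, and $\delta\iota$ is the inflation map. The two
isomorphisms now follow from Theorem \ref{general}. Finally, $(\chi_i)$ comes from the
class $\sum_i1_{\Omega_i}\cup\chi_i$ of $H^2(G,\Z^\Omega)$, and the characteristic
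function $1_{\Omega_i}$ maps to $N_i\in k_s[X]^\times$.
\end{pf}

The computation of $B(G,\Omega)$ in this proof uses only the group $G$ and the
subgroups $H_i$. We record two special cases in these terms.

\begin{coro}\label{partial}
Suppose that $G$ is abelian and generated by the $H_i$, and that $H_i\cap H_j=1$ for
$i\ne j$. Then
\[
B(G,\Omega)=\Phi(G,\Omega)=(H_1^*\times\dots\times H_n^*)/G^*.
\]
\end{coro}

\begin{pf}
We have $\Delta=1$, and the conditions defining $\Psi(L)$ are empty.
\end{pf}

\begin{coro}[\cite{BP}]\label{lines}
Suppose that the $H_i$ are distinct normal subgroups of prime index $p$, with trivial
intersection. If $B(G,\Omega)\ne0$, then $G\simeq C_p\times C_p$ and $n\ge3$.
\end{coro}

\begin{pf}
As $\Delta$ is cyclic, $B(G,\Omega)=\Psi(L)$. A non-zero element gives affine lines
$\chi_i+W_i$ in the $\F_p$-vector space $G^*$ that meet pairwise and have no common
point. Three of them form a triangle. Any other meets the sides of this triangle in at
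least two points, so it lies in the same plane. Since the $W_i$ span $G^*$, this space
has dimension $2$.
\end{pf}

\section{Products of extensions of prime degree}\label{prime degree}

\begin{theo}\label{prime}
Let $K_1,\dots,K_n$ be pairwise non-isomorphic separable extensions of $k$, each of
prime degree.

\smallskip
{\rm (a)} If $G$ is not of the form $C_p\times C_p$ for a prime $p$, then $\BrT$ and
$\BrX$ vanish.

\smallskip
{\rm (b)} If $G\simeq C_p\times C_p$, both groups are isomorphic to $(\Z/p\Z)^{n-2}$.
\end{theo}

For the Hasse principle when one of the factors is cyclic, see
\cite[Proposition 8.5]{BLP}. We begin with a lemma that will serve again in
\S\ref{proofs}.

\begin{lemma}\label{sylow}
Let $G$ act faithfully on $\Omega$, and let $P$ be a Sylow $p$-subgroup. Suppose that
$P$ is abelian and transitive on each $G$-orbit. Let $Q_1,\dots,Q_l$ be the distinct
stabilizers in $P$, and suppose that $l\ge3$ and that $P=Q_i\times Q_j$ whenever
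$i\ne j$. Then the $Q_j$ are normal in $G$, and
\[
|B(G,\Omega)|\le|(Q_1^*)^G|^{\,l-2}.
\]
If moreover $G$ acts trivially on $Q_1^*$, then $G=P$.
\end{lemma}

\begin{pf}
The $G$-orbits have $p$-power size, so $B(G,\Omega)$ is a $p$-group. A normal subgroup
of $G$ cuts each $G$-orbit into orbits of equal size. If its order is prime to $p$, it
therefore acts trivially, and is trivial.

Let $D_j$ be the kernel of the action of $G$ on an orbit where the stabilizers in $P$
equal $Q_j$. Then $P\cap D_j=Q_j$. For $i\ne j$, the normal subgroup $D_i\cap D_j$
meets $P$ trivially, so it is trivial, and $D_i$ commutes with $D_j$. Since
$Q_1\subset Q_2Q_3$, the normal closure of $Q_1$ lies in $D_1\cap D_2D_3$, which is
abelian. Being generated by $p$-elements, this normal closure is a normal
$p$-subgroup, so it lies in $P\cap D_1=Q_1$. Thus $Q_1$ is normal, and likewise all the
$Q_j$ and $P$. As $Q_j\simeq P/Q_i$ for $i\neq j$, the $Q_j$ are isomorphic as
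$G$-modules.

By Corollary \ref{partial}, we have
$B(P,\Omega)=\Phi(P,\Omega)\simeq\prod_{j\ge3}Q_j^*$. An admissible function $f$
corresponds to $((f-\chi)|_{Q_j})_{j\ge3}$, where $\chi$ is the character of $P$ that
agrees with $f$ on $Q_1$ and $Q_2$. Let $\alpha\in B(G,\Omega)$. The class
$\delta\alpha$ is $p$-primary and vanishes on $P$, hence is zero. So $\alpha$ is
represented by an admissible function $f$ for $G$. The characters $f|_{Q_j}$ are
$G$-invariant, and hence so is $\chi$. Restriction therefore embeds $B(G,\Omega)$ in
$\prod_{j\ge3}(Q_j^*)^G$.

If $G$ acts trivially on $Q_1^*$, then $P$ is central. By the Schur--Zassenhaus
theorem, $G$ is the direct product of $P$ and a group of order prime to $p$, and the
latter is trivial by the first paragraph.
\end{pf}

\begin{pf}[Proof of Theorem \ref{prime}]
Part (b) follows from Corollary \ref{partial} and Theorem \ref{general}. For (a),
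suppose that $B(G,\Omega)\ne0$. Then all the degrees equal the same prime $p$, and
$B(P,\Omega)\ne0$ for a Sylow $p$-subgroup $P$. The group $P$ acts on each $\Omega_i$
through a cyclic group of order $p$. By Corollary \ref{lines}, we have
$P\simeq C_p\times C_p$, with at least three distinct stabilizers. Lemma \ref{sylow}
gives $(Q_1^*)^G\ne0$. Since $Q_1^*$ has order $p$, the group $G$ acts trivially on it,
and $G=P$.
\end{pf}

\section{Products of extensions of bounded degree -- statement of results}
\label{statement}

\begin{defn}
Let $q$ be a prime power and $G$ an elementary abelian group of order $q^2$. A
\emph{spread} of $G$ is a set of $q+1$ subgroups of order $q$, any two of which
intersect trivially.
\end{defn}

The cosets of the members of a spread are the lines of a translation plane of order
$q$, and all such planes arise in this way \cite{An}.

\begin{theo}\label{bound}
Let $d\ge2$, and let $K_1,\dots,K_n$ be separable extensions of $k$ of degree at most
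$d$. Let $q$ be the largest prime power with $q\le d$, and let $m$ be the greatest
common divisor of the degrees. Let $\mathcal B$ be either of the groups $\BrT$ and
$\BrX$.

\smallskip
{\rm (a)} The order of $\mathcal B$ divides $m^{q-1}$.

\smallskip
{\rm (b)} We have $|\mathcal B|\le q^{q-1}$.

\smallskip
{\rm (c)} We have $|\mathcal B|=q^{q-1}$ if and only if $G$ is elementary abelian of
order $q^2$ and the set $\{H_1,\dots,H_n\}$ is a spread of $G$.
\end{theo}

The proof occupies \S\ref{proofs}. The following example shows that the bounds are
attained.

\begin{example}\label{sharp}
Let $q$ be a prime power, and let $V\subset\F_q$ be an additive subgroup of order
$m>1$. In $G=\F_q\times V$, take the subgroup $\F_q\times0$, of index $m$, and the $q$
subgroups $\{(\lambda v,v):v\in V\}$ with $\lambda\in\F_q$, of index $q$. Being
abelian, $G$ is a Galois group over $\Q$. By Corollary \ref{partial}, for every $a$ we
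have
\[
|\mathcal B|=q\,m^q/(qm)=m^{q-1}.
\]
For $m=q$ these subgroups form a spread.
\end{example}

\section{Products of extensions of bounded degree -- proofs}\label{proofs}

We descend from a $p$-group to a stabilizer by steps of index $p$. The classes lost at
one step give rise to pairwise disjoint subsets of a coset, and we count the elements
of these subsets.

\begin{lemma}\label{step}
Let $G$ be a $p$-group, and let $q$ be a power of $p$. Suppose that every orbit of
$\Omega$, with at most one exception, has at most $q$ elements. Let $G'$ be a subgroup
of index $p$ that contains the stabilizer of a point $o$ with $|Go|\le q$, and let
$\mathcal K$ be the kernel of $B(G,\Omega)\to B(G',\Omega)$.

\smallskip
{\rm (a)} We have $|\mathcal K|\le p^{q-1}$.

\smallskip
{\rm (b)} Suppose that equality holds and that there is no exceptional orbit. Then
exactly $q$ distinct stabilizers are not contained in $G'$. They are normal of index
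$q$ in $G$, and the intersection of any two of them lies in $G'$.
\end{lemma}

\begin{pf}
Fix $\sigma\in G\setminus G'$. Set $S=\sigma G'$, and $S_x=S\cap G_x$ for
$x\in\Omega$. Let $\Omega^+$ be the set of $x$ with $S_x\ne\emptyset$, that is, with
$G_x\not\subset G'$. The group $G'$ is transitive on each $G$-orbit in $\Omega^+$,
while $G/G'$ permutes freely the $G'$-orbits outside $\Omega^+$. Consider the
equivalence relation on $\Omega^+$ generated by the following rule: $x\sim y$ if
$Gx=Gy$ or if $S_x\cap S_y\ne\emptyset$. Let $x_1,\dots,x_s$ represent its classes,
where $s\ge0$.

Let $Z$ be the group of cocycles $z:G\to I^\Omega/I$ that vanish on $G'$ and whose
class lies in $B(G,\Omega)$. By the inflation-restriction sequence, $Z$ maps onto
$\mathcal K$. Let $z\in Z$, and let $u\in I^\Omega$ represent $z_\sigma$. As
$z_{\sigma^p}=0$, the function $\sum_{i=0}^{p-1}\sigma^iu$ is constant. Since $I$ is
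divisible, we can normalize $u$ so that
\begin{equation}\label{norm zero}
u+\sigma u+\dots+\sigma^{p-1}u=0 .
\end{equation}
This determines $u$ up to a constant in the $p$-torsion subgroup $I[p]$. Since
$z_\sigma$ is fixed by $G'$, there is a character $\varphi_z$ of $G'$ such that
\begin{equation}\label{semi}
u(hx)=u(x)+\varphi_z(h)\qquad(h\in G',\ x\in\Omega).
\end{equation}
Finally $z_g=z_\sigma$ for all $g\in S$, so Corollary \ref{fixed} gives
\begin{equation}\label{meet}
u(x)=u(y)\quad\text{whenever }S_x\cap S_y\ne\emptyset .
\end{equation}

The characters $\varphi_z$ form a group $\Theta$, of order $p^e$ say. They vanish on
$G_o$, so $p^e\le[G':G_o]\le q/p$. We shall prove the two inequalities
\begin{equation}\label{two}
|\mathcal K|\le p^{\,e+\max(s-1,\,0)},\qquad\qquad
p^e\sum_{j=1}^s\frac1{|Gx_j|}\le1 .
\end{equation}

For the first, consider the subgroup $Z_0$ of index $p^e$ in $Z$ defined by
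$\varphi_z=0$. For $z\in Z_0$, the function $u$ is $G'$-invariant. By \eqref{meet} it
is constant on each equivalence class, and by \eqref{norm zero} its values on
$\Omega^+$ lie in $I[p]$. The condition that $u$ be constant on $\Omega^+$ thus defines
a subgroup of index at most $p^{\max(s-1,0)}$ in $Z_0$. For $z$ in this subgroup we may
assume that $u$ vanishes on $\Omega^+$. As $G/G'$ permutes the remaining $G'$-orbits
freely, \eqref{norm zero} implies that $u=(\sigma-1)v$ for some $G'$-invariant function
$v$. Then $z$ is the coboundary of $v$. This proves the first inequality.

For the second, choose $h_1,\dots,h_{p^e}\in G'$ with distinct images under the
surjection $G'\to\Theta^*$. We claim that the $p^es$ subsets $S_{h_ix_j}$ of $S$ are
pairwise disjoint. If $S_{h_ix_j}$ meets $S_{h_{i'}x_{j'}}$, then $j=j'$ by the
definition of the equivalence relation. Next, \eqref{semi} and \eqref{meet} give
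$\varphi_z(h_i)=\varphi_z(h_{i'})$ for all $z\in Z$, so $i=i'$. This proves the claim.
Since $|S_x|=|G_x|/p=|S|/|Gx|$ for $x\in\Omega^+$, the second inequality follows.

\smallskip
(a) If $s\le1$, then $|\mathcal K|\le p^e$, and $e<p^e\le q/p\le q-1$. Suppose that
$s\ge2$. At least $s-1$ of the orbits $Gx_j$ have at most $q$ elements, so \eqref{two}
gives $(s-1)p^e<q$. Hence
\[
e+s-1\le(s-1)p^e\le q-1 .
\]

(b) By the above, $s\ge2$. As there is no exceptional orbit, \eqref{two} gives
$sp^e\le q$. Thus $q-1\le e+s-1\le(s-1)p^e\le q-p^e$, which forces $e=0$ and $s=q$. By
\eqref{two} again, all the orbits $Gx_j$ have $q$ elements, and $S$ is the disjoint
union of the sets $S_{x_j}$.

Let $y\sim x_j$. The set $S_y$ meets none of the $S_{x_i}$ with $i\ne j$, so it lies in
$S_{x_j}$. It has at least $|S|/q$ elements, hence $S_y=S_{x_j}$. As $S_y$ generates
$G_y$, we get $G_y=G_{x_j}$. So the stabilizers not contained in $G'$ are the $q$
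groups $G_{x_j}$, and taking $y\in Gx_j$ shows that they are normal. The intersection
of two of them does not meet $S$, so it lies in $G'$.
\end{pf}

\begin{prop}\label{pgroup}
Let $G$ be a $p$-group, and let $q$ be a power of $p$. Suppose that all the orbits of
$\Omega$ have at most $q$ elements, except possibly for one orbit with $pq$ elements.
If some orbit has $m\le q$ elements, then $|B(G,\Omega)|\le m^{q-1}$.
\end{prop}

\begin{pf}
Let $|Go|=m=p^r$, and choose a chain of subgroups
\begin{equation}\label{chain}
G=E_0\supset E_1\supset\dots\supset E_r=G_o,\qquad[E_j:E_{j+1}]=p .
\end{equation}
Each $E_j$ has at most one orbit with more than $q$ elements, so Lemma \ref{step}
applies to each of the $r$ steps. Moreover $B(E_r,\Omega)=0$, since $E_r$ fixes $o$.
\end{pf}

\begin{prop}\label{equality}
Let $G$ be a $p$-group acting faithfully on $\Omega$, with all orbits of size $q>1$. If
$|B(G,\Omega)|=q^{q-1}$, then $G$ is elementary abelian of order $q^2$, and the
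stabilizers form a spread.
\end{prop}

\begin{pf}
Equality must hold in Lemma \ref{step} at every step of every chain \eqref{chain}.
Applying part (b) of that lemma to the first step and to the last, we obtain the
following.

\smallskip
(i) If a maximal subgroup of $G$ contains a stabilizer, then exactly $q$ stabilizers
are not contained in it, and these are normal.

\smallskip
(ii) Let $H$ be a stabilizer, and let $E\supset H$ be a subgroup with $[E:H]=p$. As
$H'$ runs over the stabilizers, exactly $q$ distinct groups $E\cap H'$ are not
contained in $H$. They have index $q$ in $E$, and the intersection of any two of them
lies in $H$.

\smallskip
Let $H$ be a stabilizer, and let $H'\ne H$ be any normal stabilizer; there is one by
(i). As $HH'\ne H$, we can choose $E$ as in (ii) inside $HH'$. Then $E=H(E\cap H')$, so
$E\cap H'\not\subset H$. By (ii) we have $[EH':H']=q$, whence $HH'=G$. A maximal
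subgroup containing $H'$ therefore does not contain $H$, and $H$ is normal by (i). It
follows that all the stabilizers are normal, and that any two of them generate $G$. By
(i), there are exactly $q+1$ of them.

Let $H,H',H''$ be distinct stabilizers, and suppose that $H'\cap H''\not\subset H$.
Choose $g\in H'\cap H''$ of order $p$ modulo $H$, and set $E=\langle g\rangle H$. By
(ii), the $q$ stabilizers other than $H$ cut out $q$ distinct subgroups of $E$, whose
pairwise intersections lie in $H$. This gives $g\in H$, a contradiction. So
$H'\cap H''$ lies in every stabilizer, and is trivial.

Thus $G=H'\times H''$ has order $q^2$. Each stabilizer commutes with two others, hence
is central, and $G$ is abelian. The stabilizers cover $G$, since $1+(q+1)(q-1)=q^2$.
Let $x\in H$, and let $y\in H'$ have order $p$. Then $xy$ lies in a stabilizer other
than $H$, and so does $x^p=(xy)^p$. Hence $x^p=1$, and $G$ is elementary abelian.
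\end{pf}

The next proposition is needed when $d$ is not a prime power. We write $m_p$ for the
largest power of $p$ dividing $m$.

\begin{prop}\label{composite}
Let $G$ be a finite group. Suppose that the orbits $\Omega_1,\dots,\Omega_n$ of
$\Omega$ all have the same size $m>1$, and that $m$ is not a prime power. Then
$|B(G,\Omega)|\le m^{m/2}$.
\end{prop}

\begin{pf}
It suffices to show that $|B(G,\Omega)_{(p)}|\le m_p^{m/2}$ for every prime $p$
dividing $m$. Let $P$ be a Sylow $p$-subgroup. Choose $x_i\in\Omega_i$ such that
$P_{x_i}$ is a Sylow $p$-subgroup of $G_{x_i}$; then $|Px_i|=m_p$. Let $q_p$ be the
largest power of $p$ with $q_p\le m$. If $q_p\le m/2$, Proposition \ref{pgroup} applied
to $P$ gives the result.

Suppose that $q_p>m/2$, and set $q'=q_p/p$. As $m_p\le m/2$, we have
$m_p\le q'\le m/2$. Consider the $P$-set
\[
\Omega'=\Omega_1\cup Px_2\cup\dots\cup Px_n .
\]
It has at most one orbit of size $q_p$, and the others have at most $q'$ elements. By
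Proposition \ref{pgroup}, $|B(P,\Omega')|\le m_p^{q'-1}$. It remains to show that the
kernel of $B(G,\Omega)_{(p)}\to B(P,\Omega')$ has at most $m_p$ elements.

An element $\alpha$ of this kernel vanishes in $B(P,\Omega_1)$, hence in
$B(G,\Omega_1)$. So $\delta\alpha=0$, and $\alpha$ is represented by an admissible
function $f$ which vanishes on $G_{x_1}$. We may assume that $f$ takes $p$-primary
values. Since $\alpha$ vanishes in $B(P,\Omega')$, some $\chi\in P^*$ agrees with $f$
on all the $P_{x_i}$. A $p$-primary character is determined by its restriction to a
Sylow $p$-subgroup, so $\chi$ determines $f$. As $\chi$ vanishes on $P_{x_1}$, there
are at most $[P:P_{x_1}]=m_p$ possibilities.
\end{pf}

\begin{pf}[Proof of Theorem \ref{bound}]
By Theorem \ref{general}, we have
$\Phi(G,\Omega)\subset\mathcal B\subset B(G,\Omega)$. If the $H_i$ form a spread, both
outer groups have order $q^{q-1}$, by Corollary \ref{partial}. It suffices to prove the
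remaining assertions for $B=B(G,\Omega)$.

\smallskip
(a) Let $p$ divide $m$, let $P$ be a Sylow $p$-subgroup of $G$, and let $q_p\le q$ be
the largest power of $p$ not exceeding $d$. All the orbits of $P$ have at most $q_p$
elements, and one of them has $m_p$ elements. By Proposition \ref{pgroup},
$|B_{(p)}|\le m_p^{q_p-1}\le m_p^{q-1}$.

\smallskip
(b) If $m\le q$, apply (a). Suppose that $m>q$. We have $d<2q$, because the interval
$(q,2q]$ contains a power of $2$. So all the degrees equal $m$. The number $m$ is not a
prime power, and $q\ge5$ is the largest prime power below $m$.

We claim that $m\le6q/5$. Nagura \cite{Na} proved that for every integer $x\ge25$ there
is a prime in $(x,6x/5]$. Taking $x=\lfloor5m/6\rfloor$ settles the case $m\ge30$. The
other cases are as follows:
\[
\begin{array}{c|cccccccccccc}
m&6&10&12&14&15&18&20&21&22&24&26&28\\ \hline
q&5&9&11&13&13&17&19&19&19&23&25&27
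\end{array}
\]
Since $6/5\le q^{1/5}$, Proposition \ref{composite} gives
\[
|B|\le m^{m/2}\le(6q/5)^{3q/5}\le q^{18q/25}<q^{q-1}.
\]

(c) Suppose that $|B|=q^{q-1}$. By (a) and the strict inequality just proved, $m=q$. As
$d<2q$, all the degrees equal $q$. Let $p$ be the prime dividing $q$. A Sylow
$p$-subgroup $P$ is transitive on each $\Omega_i$, and $B$ embeds in $B(P,\Omega)$. By
Propositions \ref{pgroup} and \ref{equality}, the group $P$ is elementary abelian of
order $q^2$, and its stabilizers $Q_1,\dots,Q_{q+1}$ form a spread. Lemma \ref{sylow}
gives $q^{q-1}\le|(Q_1^*)^G|^{q-1}$. So $G$ acts trivially on $Q_1^*$, and $G=P$ by the
same lemma.
\end{pf}

\section{Extensions of degree not divisible by $p^2$}\label{examples}

Suppose that $L$ is a field whose degree is divisible by $p$ but not by $p^2$. If $G$
has a normal Sylow $p$-subgroup, Oki \cite{O} proved that the $p$-primary part of
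$\BrT$ has order at most $p$. Together with Theorem \ref{bound}, this suggests looking
for a bound in terms of the $p$-parts of the degrees. There is none.

\begin{theo}\label{unbounded}
Let $p$ be a prime, $r\ge1$ an integer, and $k=\Q$. There is a number field $L$, of
degree not divisible by $p^2$, such that $\BrX$ contains $(\Z/p\Z)^r$ for every
$a\in\Q^\times$.
\end{theo}

We need two lemmas. The first is a variant of constructions of Scoppola \cite{Sc} and
of Malestein and Putman \cite{MP}; the idea of the proof is taken from the latter.

\begin{lemma}\label{free}
Let $D$ be a finite solvable group. There exist a finite solvable group $\tilde D$, a
surjection $\tilde D\to D$, and a finite $\tilde D$-module $V\ne0$ of order prime to
$p$, with the following property: an element of $\tilde D$ whose image in $D$ has order
divisible by $p$ fixes no non-zero element of $V$.
\end{lemma}

\begin{pf}
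Write $D=\mathcal F/R$, with $\mathcal F$ free of finite rank. The group $R$ is free of
finite rank; set $R_0=R^p[R,R]$. Let $N$ be a power of $p$ at least equal to the rank
of $R$, and let $E=\F_{p^N}$. Take the tensor algebra of $E$ over $\F_p$ modulo the
terms of degree $>N$, and let $J$ be its augmentation ideal. Then $1+J$ is a finite
$p$-group, in which $1+J^N$ is central.

Map $R$ to $1+J$ by sending a basis to elements $1+e_i$, with the $e_i\in E$ linearly
independent. An element $y\in R\setminus R_0$ maps to $1+e$ modulo $J^2$, with
$e\in E$ non-zero. Hence $y^N$ maps to $1+e^{\otimes N}$. The norm of $E/\F_p$ is a
form of degree $N$, so there is a linear form $\lambda$ on $J^N=E^{\otimes N}$ such
that $\lambda(e^{\otimes N})=\mathrm N_{E/\F_p}(e)$ for all $e\in E$.

Choose a finite field containing a root of unity $\zeta$ of order $p$. Over this field,
let $V_0$ be the representation of $1+J$ induced from the character
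$1+w\mapsto\zeta^{\lambda(w)}$ of $1+J^N$. For $y\in R\setminus R_0$, the element $y^N$
acts on $V_0$ as a scalar different from $1$. Let $V$ be the representation of
$\mathcal F$ induced from the $R$-module $V_0$. As $R_0$ is normal in $\mathcal F$, no
element of $R\setminus R_0$ fixes a non-zero vector of $V$.

Let $x\in\mathcal F$ have an image in $D$ of order $s$ divisible by $p$. The group
$\langle x\rangle R$ is free, so its map onto $\langle x\rangle R/R\simeq\Z/s\Z$ lifts
to a homomorphism $\psi$ to $\Z$ with $\psi(x)\equiv1\pmod s$. The homomorphism
$\psi/s:R\to\Z$ sends $x^s$ to $\psi(x)$, which is prime to $p$. Hence
$x^s\in R\setminus R_0$, and $x$ fixes no non-zero vector.

Take for $\tilde D$ the image of $\mathcal F$ in $D\times\operatorname{Aut}(V)$. It is
an extension of $D$ by a $p$-group, hence solvable.
\end{pf}

\begin{lemma}\label{characters}
For every $r\ge0$ there exist a finite solvable group $G$, a Sylow $p$-subgroup $P$,
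and homomorphisms $\chi_1,\dots,\chi_r:P\to\Z/p\Z$ with the following properties.

\smallskip
{\rm (i)} If $x,y\in P$ are conjugate in $G$, then $\chi_i(x)\ne\chi_i(y)$ for at most
one $i$.

\smallskip
{\rm (ii)} For every $i$ there is such a pair with $\chi_i(x)\ne\chi_i(y)$.
\end{lemma}

\begin{pf}
For $r=0$ take $G=1$. Suppose that $(D,P_D,\chi_1,\dots,\chi_r)$ has the required
properties. Take $\tilde D$ and $V$ as in Lemma \ref{free}, and a Sylow $p$-subgroup
$\tilde P$ of $\tilde D$ that maps onto $P_D$. The group $V\rtimes\tilde D$ acts on the
set $V$ by affine maps. Set
\[
G=(\Z/p\Z)^V\rtimes(V\rtimes\tilde D),\qquad P=(\Z/p\Z)^V\rtimes\tilde P .
\]
Then $P$ is a Sylow $p$-subgroup of $G$. The group $G$ acts on $V$, and the stabilizer
of $0$ is $G_0=(\Z/p\Z)^V\rtimes\tilde D$. We pull $\chi_1,\dots,\chi_r$ back to $P$,
and define the homomorphism $\chi_{r+1}$ on $G_0$ by $\chi_{r+1}(u,g)=u(0)$.

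(i) Let $x,y\in P$ with $y=gxg^{-1}$. If $g\in G_0$, then
$\chi_{r+1}(x)=\chi_{r+1}(y)$, and the images of $x$ and $y$ are conjugate in $D$; we
conclude by induction. If $g\notin G_0$, then $x$ fixes $g^{-1}0\ne0$ and $y$ fixes
$g0\ne0$. By Lemma \ref{free}, both have trivial image in $P_D$, so
$\chi_1,\dots,\chi_r$ vanish on them.

(ii) For $i=r+1$, take the characteristic functions of $0$ and of another point of $V$.
For $i\le r$, it suffices to lift two elements $x,y\in P_D$ that are conjugate in $D$
to elements of $\tilde P$ that are conjugate in $\tilde D$. Let $Y\subset\tilde D$ be
the inverse image of $\langle y\rangle$; then $\tilde P\cap Y$ is a Sylow $p$-subgroup
of $Y$. A lift of $x$ to $\tilde P$ is conjugate to a $p$-element of $Y$ with image
$y$. Conjugating by a suitable element of $Y$ moves this element into $\tilde P$, and
does not change its image.
\end{pf}

\begin{pf}[Proof of Theorem \ref{unbounded}]
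Apply Lemma \ref{characters} with $r+1$ characters, and view $\Z/p\Z$ as a subgroup of
$I$. By (i) and (ii), a combination $\sum c_i\chi_i$ with $c_i\in\Z/p\Z$ extends to a
character of $G$ only if all the $c_i$ vanish. In particular
$H=\Ker(\sum\chi_i)$ has index $p$ in $P$, so $[G:H]$ is not divisible by $p^2$.

If $x,y\in H$ are conjugate in $G$, the differences $\chi_i(x)-\chi_i(y)$ have sum
zero, so they all vanish by (i). Thus each $\chi_i|_H$ defines an admissible function
for $\Omega=G/H$, and we obtain a homomorphism $(\Z/p\Z)^{r+1}\to\Phi(G,\Omega)$. If
$(c_i)$ lies in its kernel, some $\psi\in G^*$ agrees with $\sum c_i\chi_i$ on $H$. Then
$\psi|_P=\sum(c_i+c)\chi_i$ for some $c$, and all the $c_i$ are equal. Hence
$\Phi(G,\Omega)$ contains $(\Z/p\Z)^r$.

By Shafarevich's theorem \cite[Theorem 9.6.1]{NSW}, the solvable group $G$ is a Galois
group over $\Q$. Let $L$ be the fixed field of $H$. Then
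$H^3(L/\Q,\Z)=\check H^3(G,\Omega)$, whether or not $G$ acts faithfully, and $\delta_a$
vanishes on $\Phi(G,\Omega)$. We conclude by Theorem \ref{general}.
\end{pf}

\section{Some consequences for global fields}\label{global}

Let $k$ be a global field, and set $L_v=L\otimes_kk_v$ for each place $v$. The group
$\sha^1(k,T)$ measures the failure of the Hasse principle for the equations
$\mathrm N_{L/k}(t)=a$. Let $A(T)$ be the defect of weak approximation for $T$. Part
(a) below is Tate's theorem \cite[\S11.4]{Ta} when $L$ is a Galois field extension.

\begin{coro}
{\rm (a)} For every \'etale $k$-algebra $L$, we have
\[
\sha^1(k,T)^*\simeq\Ker\Big[H^3(L/k,\Z)\to\prod_vH^3(L_v/k_v,\Z)\Big].
\]

{\rm (b)} With the notation of Theorem \ref{bound}, the integer
$|A(T)|\cdot|\sha^1(k,T)|$ divides $m^{q-1}$ and is at most $q^{q-1}$.

\smallskip
{\rm (c)} For every $d\ge2$, there are a number field $k$ and a product $L$ of
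extensions of degree at most $d$ such that $|\sha^1(k,T)|=q^{q-1}$.
\end{coro}

\begin{pf}
By Poitou--Tate duality, $\sha^1(k,T)^*$ is the group of classes of $H^2(G,\hat T)$ that
vanish on all decomposition groups; see \cite[\S\S3--4]{BP}. By Chebotarev's theorem,
these include all cyclic subgroups. So (a) follows from Proposition \ref{amitsur}. Part
(b) follows from Theorem \ref{bound} and Voskresenskii's exact sequence
\cite[Proposition 3.4]{BP}
\[
0\to A(T)\to\shac(G,\hat T)^*\to\sha^1(k,T)\to0 .
\]
By Fr\"ohlich \cite{F}, every finite group is the Galois group of an extension of
number fields that is unramified at all finite places. For such an extension all the
decomposition groups are cyclic, so $\sha^1(k,T)^*\simeq B(G,\Omega)$. Applying this to
Example \ref{sharp} with $m=q$ proves (c).
\end{pf}

\end{document}
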